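\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[A converse to the Ranestad--Schreyer bound]
{A converse to the Ranestad--Schreyer bound\\ for the rank of a symmetric form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lower bound of Ranestad and Schreyer for the length of an
apolar scheme is sharp for every form, up to a factor that depends only on the
number of variables. A form $F$ of degree $d$ in $n+1$ variables has a
smoothable apolar scheme of length at most $c_n\deg F^{\bot}/(d+1)$, and its
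rank is at most $c_n\deg F^{\bot}$, where $c_n=(2n+2)^{2n+1}$. Hence the
catalecticant, border, cactus and smoothable ranks agree up to the factor $c_n$
in all degrees, and the rank is at most $c_nd$ times the border rank. The first
of these comparisons extends to Segre--Veronese varieties and to the Veronese
reembeddings of any smooth projective variety.
\end{abstract}

\maketitle

Fix a field $K$ of characteristic zero and an integer $n\geq 1$. The ring
$S=K[y_0,\ldots,y_n]$ acts on $T=K[x_0,\ldots,x_n]$ by
$y_i=\partial/\partial x_i$, and we regard it as the homogeneous coordinate ring
of $\PP^n=\PP(T_1)$. Let $F\in T$ be a nonzero form of degree $d\geq 1$, with
annihilator $F^{\bot}\subset S$. We write $h_F$ for the Hilbert function of
$S/F^{\bot}$, so that $h_F(k)$ is the rank of the catalecticant map
$S_k\to T_{d-k}$, and we put
$$\deg F^{\bot}=h_F(0)+\cdots+h_F(d),\qquad \cat(F)=\max_k h_F(k).$$
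We call $\cat(F)$ the catalecticant rank.

Over the algebraic closure $\overline K$, consider the finite schemes
$\Gamma\subset\PP^n$ that are apolar to $F$, meaning that
$I_\Gamma\subset F^{\bot}$. It suffices to check this inclusion in degree $d$.
The least length of such a scheme is the cactus rank $cr(F)$. Allowing only flat
limits of reduced schemes gives the smoothable rank $sr(F)$, and allowing only
reduced schemes gives the rank $r(F)$. The border rank $br(F)$ is the least $r$
such that $[F]$ lies on the $r$-th secant variety $\sigma_r$ of the Veronese
variety. Finally, $r_K(F)$ is the least number of $d$-th powers of linear forms
defined over $K$ whose span contains $F$. One has
\begin{equation}\label{chain}
\frac{\deg F^{\bot}}{d+1}\;\leq\;\cat(F)\;\leq\; cr(F),\,br(F)\;\leq\;
sr(F)\;\leq\; r(F)\;\leq\; r_K(F),
\end{equation}
see \cite{IK} and \cite{BBM}. Ranestad and Schreyer \cite{RS} proved that
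$cr(F)\geq \frac1e\deg F^{\bot}$, where $e\leq d+1$ is the largest degree of a
minimal generator of $F^{\bot}$. We shall prove the converse inequalities
$$sr(F)\leq c_n\,\frac{\deg F^{\bot}}{d+1},\qquad
r_K(F)\leq c_n\deg F^{\bot},\qquad\text{where } c_n=(2n+2)^{2n+1}.$$

For binary forms $\cat(F)=sr(F)$, by Sylvester's theorem. With more variables
these ranks separate. There are wild forms, with $br(F)<sr(F)$
\cite{BB2,HMV}, and no bound obtained from the rank of a matrix of linear forms
can exceed the cactus rank \cite{Bu}. The catalecticants are known to cut out
the $r$-th cactus variety when $d\geq 2r$ \cite{BB1}, see also \cite{IK}, but
$\cat(F)$ can have order $d^n$. For arbitrary forms, the local schemes of
\cite{BR} give $cr(F)\leq\deg F^{\bot}$. Ballico and Bernardi \cite{BaBe}
conjectured that $r(F)$ is bounded by the product of $d$ and $br(F)$. The bounds
of \cite{DGIJL} and \cite{Sh} for forms of border rank $b$ are $d\,4^{b}$ and
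$d\,b^{10\sqrt b}$, for all $n$. We obtain the conjectured bound up to the
factor $c_n$.

Like Ein and Lazarsfeld in their proof of the effective Nullstellensatz
\cite{EL}, we blow up a base locus and use the Brian\c con--Skoda theorem to
turn orders of vanishing into ideal membership. The two further steps are to
test the vanishing on a single divisor on a curve, and to bound the degree of
that divisor by one value of $h_F$.

Let $X$ be a smooth, geometrically integral projective variety of dimension $n$
over $K$. We write line bundles additively. Let $H$ be ample and globally
generated, and let $V\subset H^0(X,H)$ be a nonzero subspace with base ideal
$\mathfrak b$. Let $\pi:P\to X$ be the normalized blowup of $\mathfrak b$, and
write $\mathfrak b\OO_P=\OO_P(-B)$. We keep the names of line bundles when we
pull them back to $P$. The bundle $M=H-B$ is generated by $V$, and the resulting
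morphism
\begin{equation}\label{finite}
P\longrightarrow X\times\PP(V^*)
\end{equation}
is finite. We define the defect of $V$ to be $\delta(V)=H^n-M^n$. Since
$B=H-M$,
\begin{equation}\label{defect}
\delta(V)=\sum_{j=0}^{n-1}B\cdot H^j\cdot M^{n-1-j},
\end{equation}
and every term is nonnegative, because $B$ is effective and $H$ and $M$ are nef.
These constructions commute with extension of $K$.

The first proposition is a projective analogue of Lech's inequality \cite{Le}
between multiplicity and colength. It is also proved by passing to monomials.

\begin{proposition}\label{lech}
If $X$ is a projective space or a product of projective spaces, and $V$ has
codimension $h$ in $H^0(X,H)$, then $\delta(V)\leq (n+1)!\,h$.
\end{proposition}

\begin{proof}
The hyperplanes $z_i\in\mathbb Z$ and $z_i-z_j\in\mathbb Z$ cut $\mathbb R^n$
into lattice simplices of volume $1/n!$, which we call cells. Each unit cube
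contains $n!$ cells, each cell has $n+1$ vertices, and the subdivision is
invariant under $\mathbb Z^n$. So each lattice point is a vertex of $(n+1)!$
cells.

Taking partial sums of exponents identifies the monomials of degree $k$ on
$\PP^n$ with the lattice points of $\{k\geq z_1\geq\cdots\geq z_n\geq0\}$. On a
product of projective spaces, the monomials in $H^0(X,H)$ become the lattice
points of a product of such simplices. In both cases this polytope is a union of
$H^n$ cells.

Fix a monomial order. All but $h$ of the monomials in $H^0(X,H)$ are initial
monomials of elements of $V$. Call a cell of the polytope good if all of its
vertices are such initial monomials. The number $g$ of good cells is at least
$H^n-(n+1)!\,h$.

For a good cell $\tau$ and $q>n$, form the products of $q$ vertices of $\tau$ in
which every vertex occurs. These are $\binom{q-1}{n}$ distinct monomials. They
lie in the interior of $q\tau$, so different cells give different monomials.
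Each of them is the initial monomial of a product of $q$ elements of $V$, and
such a product is a section of $qM$. Therefore
$$h^0(P,qM)\geq g\binom{q-1}{n}.$$
As $M$ is nef, $h^0(P,qM)=M^nq^n/n!+O(q^{n-1})$, see
\cite[Corollary 1.4.41]{La}. Hence $M^n\geq g$.
\end{proof}

\begin{proposition}\label{curve}
Let $X$, $H$ and $V$ be as above, with $X$ arbitrary, and let $L$ be a line
bundle on $X$ such that $(2n+2)H-L$ is ample. There are a smooth curve
$C\subset P$ and an effective divisor $D$ on $C$, both defined over $K$, such
that
$$\deg D\leq (n+1)(4n+4)^{n-1}\,\delta(V)$$
and such that every nonzero $u\in H^0(X,L)$ with $\pi^*u|_D=0$ satisfies
$$\dv(\pi^*u)\geq (n+1)B.$$
\end{proposition}

\begin{proof}
Put $s=2n+2$ and $A=H+M$. The bundle $A$ is globally generated, and it is ample
because (\ref{finite}) is finite. We choose general divisors
$A_1,\ldots,A_{n-1}$ in $|sA|$. Since $K$ is infinite they can be taken over
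$K$, and from now on we work over $\overline K$.

Write $B=\sum b_EE$ with distinct prime divisors $E$ and $b_E>0$. Let
$E^\circ\subset E$ be the set of points at which $P$ is smooth and through which
no other component of $B$ passes. It is dense and open in $E$, because $P$ is
normal. Put
$$C=A_1\cap\cdots\cap A_{n-1},\qquad
E_i=E\cap A_1\cap\cdots\cap A_i\quad(0\leq i\leq n-1).$$
By Bertini's theorems, $C$ is a smooth curve, each $E_i$ is reduced of pure
dimension $n-1-i$, every component of $E_i$ meets $E^\circ$, and $E_i$ is
irreducible for $i\leq n-2$. We take
$$D=(n+1)B|_C.$$
Its degree is $(n+1)s^{n-1}B\cdot(H+M)^{n-1}$. Expanding the power and using
(\ref{defect}) gives $B\cdot(H+M)^{n-1}\leq 2^{n-1}\delta(V)$, which proves the
bound on $\deg D$.

Let $u\neq0$ vanish on $D$, and put $U=\dv(\pi^*u)$. Suppose that
$U\geq(n+1)B$ fails. Then
$$\mu=\min_E\frac{\ord_EU}{b_E}<n+1.$$
Fix a component $E$ at which the minimum is attained. The $\mathbb Q$-divisor
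$R=U-\mu B$ is effective and $\mathbb Q$-Cartier, and its support does not
contain $E$. Near a point of $E^\circ$ it is an integral Cartier divisor: if $z$
is a local equation of $E$, then $u=z^{\mu b_E}u'$, where $\mu b_E=\ord_EU$ is
an integer and $u'$ is a local equation of $R$.

Consider a point $x$ of $E_{n-1}=E\cap C$. It lies in $E^\circ$. In $\OO_{C,x}$
the function $z$ is a nonzero nonunit, and $u$ is divisible by $z^{(n+1)b_E}$.
As $\mu<n+1$, we get $u'(x)=0$. Thus $\Supp R$ contains $E_{n-1}$ but not $E_0$.
For $n=1$ this is already a contradiction.

For $n\geq2$, let $i\geq1$ be the least index with $E_i\subset\Supp R$. The
variety $E_{i-1}$ is irreducible and is not contained in $\Supp R$, so
$R\cdot E_{i-1}$ is an effective $\mathbb Q$-cycle. Every component of $E_i$
occurs in it with coefficient at least one, because $R$ is an integral Cartier
divisor along $E^\circ$. Since $E_i=A_i\cap E_{i-1}$ is reduced, the cycle
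$R\cdot E_{i-1}-A_i\cdot E_{i-1}$ is effective. Consequently
$$(sA-R)\cdot A^{n-1-i}\cdot E_{i-1}\leq0.$$
On the other hand, $R$ is numerically equivalent to $L-\mu(H-M)$, so
$$sA-R\equiv (sH-L)+\mu H+(s-\mu)M.$$
The right hand side is the pullback of an ample class under the finite morphism
(\ref{finite}). It is therefore ample, and the intersection number is positive.
This is a contradiction.
\end{proof}

The image of $D$ in $X$ need not be curvilinear. It can still be enlarged to a
smoothable scheme without exceeding the degree of $D$.

\begin{proposition}\label{smooth}
Let $K=\overline K$, let $\gamma:C\to X$ be a morphism from a smooth curve, and
let $D\subset C$ be a finite subscheme. Then $\gamma|_D$ factors through a
smoothable subscheme $\Gamma\subset X$ with $\deg\Gamma\leq\deg D$.
\end{proposition}

\begin{proof}
Moving the points of $D$ apart gives a subscheme
$\mathcal D\subset C\times\Lambda$, finite and flat over a smooth pointed curve
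$(\Lambda,0)$, with special fiber $D$ and reduced general fiber. The scheme
$\mathcal D$ is reduced, and each of its components dominates $\Lambda$. The
same holds for its scheme theoretic image $\mathcal Z\subset X\times\Lambda$,
which is therefore finite and flat over $\Lambda$. The general fiber of
$\mathcal Z$ consists of at most $\deg D$ reduced points. Take for $\Gamma$ the
fiber over $0$.
\end{proof}

We return to forms. In the next statement the functional $\lambda$ is applied to
the coefficients of a polynomial in $x_0,\ldots,x_n$.

\begin{theorem}\label{main}
Let $F\in T$ be a nonzero form of degree $d\geq1$. There are a polynomial
$p\in K[t]$ of degree
$$m\leq c_n\,\frac{\deg F^{\bot}}{d+1},$$
elements $a_0,\ldots,a_n$ that generate the unit ideal of $K[t]/(p)$, and a
$K$-linear functional $\lambda:K[t]/(p)\to K$, such that
$$F=\lambda\bigl((a_0x_0+\cdots+a_nx_n)^d\bigr).$$
Moreover $sr(F)\leq m$ and $r_K(F)\leq d(m-1)+1$.
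\end{theorem}

\begin{proof}
We first find a finite subscheme $D$ of a smooth curve over $K$, of degree at
most $c_n\deg F^{\bot}/(d+1)$, and a morphism $\gamma:D\to\PP^n$ such that
\begin{equation}\label{test}
u\in S_d,\quad\gamma^*u=0\qquad\Longrightarrow\qquad u\in F^{\bot}.
\end{equation}
A set of $\binom{n+d}{n}$ general $K$-points lies on no hypersurface of degree
$d$, and so satisfies (\ref{test}). This settles the case $d\leq n$, since then
$\binom{n+d}{n}\leq4^n\leq c_n$, while $\deg F^{\bot}\geq d+1$.

Let $d\geq n+1$, and put $q=\lfloor d/(n+1)\rfloor$. The number of integers $k$
with
$$(n+1)k\leq d<(2n+2)k$$
is $\lceil q/2\rceil\geq(q+1)/3\geq(d+1)/(3n+3)$. For one of them, therefore,
$$h:=h_F(k)\leq3(n+1)\,\frac{\deg F^{\bot}}{d+1}.$$
Let $V=F^{\bot}_k$. It has codimension $h$ in $S_k$. If $V=0$, then
$$\binom{n+d}{n}\leq\Bigl(\frac dk\Bigr)^n\binom{n+k}{n}
\leq(2n+2)^nh\leq c_n\,\frac{\deg F^{\bot}}{d+1},$$
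and general points suffice again.

If $V\neq0$, we apply Proposition \ref{curve} with $X=\PP^n$, $H=\OO(k)$ and
$L=\OO(d)$, and we put $\gamma=\pi|_D$. By Proposition \ref{lech} and the
inequality $(n+1)!\leq(n+1)^n$,
$$\deg D\leq(n+1)(4n+4)^{n-1}(n+1)!\,h
\leq3\cdot4^{n-1}(n+1)^{2n+1}\,\frac{\deg F^{\bot}}{d+1},$$
and the constant on the right is less than $c_n$.

To prove (\ref{test}), let $u\in S_d$ be nonzero with $\gamma^*u=0$. Then
$\dv(\pi^*u)\geq(n+1)B$. Let $J\subset F^{\bot}$ be the ideal generated by $V$,
and let $v$ be a valuation of the fraction field of $S$ that is nonnegative on
$S$. Choose $j$ with $v(y_j)$ minimal. The restriction of $v$ to the function
field of $\PP^n$ has a center $x\in P$, which lies over the chart $y_j\neq0$.
For some $f\in V$ the function $f/y_j^k$ is a local equation of $B$ at $x$, and
its $(n+1)$-st power divides $u/y_j^d$ in $\OO_{P,x}$. Hence
$$v(u)\geq(n+1)v(f)+\bigl(d-(n+1)k\bigr)v(y_j)\geq(n+1)v(J).$$
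By the valuative criterion, $u$ lies in the integral closure of $J^{n+1}$. The
Brian\c con--Skoda theorem \cite{BS,LS} says that
$\overline{J^{n+1}}\subset J$ for every ideal $J$ of a regular ring of dimension
$n+1$. So $u\in J$, and (\ref{test}) holds.

Each local ring of $D$ has the form $K'[z]/(z^j)$ for a finite extension $K'$ of
$K$. It is isomorphic to $K[t]/(g^j)$, where $g$ is the minimal polynomial of a
primitive element of $K'$. After translating these elements by constants, the
polynomials $g$ for different points are distinct. Thus $D\cong\Spec K[t]/(p)$
with $m=\deg p=\deg D$, and $m\geq1$ because $F\neq0$. Line bundles on $D$ are
trivial, so $\gamma$ is given by elements $a_0,\ldots,a_n$ that generate the
unit ideal.

By (\ref{test}), the functional $u\mapsto u\cdot F$ on $S_d$ factors through the
map $u\mapsto u(a_0,\ldots,a_n)\in K[t]/(p)$. We may therefore choose $\lambda$
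with
$$u\cdot F=d!\,\lambda\bigl(u(a_0,\ldots,a_n)\bigr)\qquad
\text{for all }u\in S_d.$$
With $\ell=\sum a_ix_i$, the right hand side equals $u\cdot\lambda(\ell^d)$. It
follows that $F=\lambda(\ell^d)$.

Now represent the $a_i$ by polynomials of degree less than $m$. They extend
$\gamma$ to a neighborhood of $D$ in the affine line. Over $\overline K$,
Proposition \ref{smooth} gives a smoothable scheme of length at most $m$ through
which $\gamma$ factors, and this scheme is apolar to $F$ by (\ref{test}). Thus
$sr(F)\leq m$. Finally, $\ell(t)^d$ has degree at most $d(m-1)$ in $t$, and $F$
is a $K$-linear combination of its coefficients. By interpolation, $F$ lies in
the span of the values of $\ell(t)^d$ at any $d(m-1)+1$ distinct elements of
$K$.
\end{proof}

The last step, which bounds the rank by passing a rational curve through a
curvilinear scheme, follows an idea of \cite{BaBe}.

\begin{corollary}\label{all}
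Let $e$ be the largest degree of a minimal generator of $F^{\bot}$. Any two of
the numbers
$$\frac{\deg F^{\bot}}{d+1},\qquad\frac{\deg F^{\bot}}{e},\qquad
\cat(F),\qquad br(F),\qquad cr(F),\qquad sr(F)$$
differ by a factor of at most $c_n$. The border rank of $F$ as an ordinary
tensor in $T_1^{\otimes d}$ may be added to this list.
\end{corollary}

\begin{proof}
By (\ref{chain}) and the bound of Ranestad and Schreyer, all six numbers lie
between the first and the last, and Theorem \ref{main} compares those two. The
ordinary border rank is at most $br(F)$. It is at least $\cat(F)$, because the
flattenings of the tensor have ranks $h_F(k)$.
\end{proof}

\begin{corollary}
Let $Z_r\subset\PP(T_d)$ be the zero set of the minors of size $r+1$ of the
middle catalecticant. For all $d$ and $r$,
$$\sigma_r\subset Z_r\subset\sigma_{2^nc_nr}.$$
\end{corollary}

\begin{proof}
The ratio $h_F(k)/\dim S_k$ does not increase with $k$. Indeed, it is the
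proportion of monomials of degree $k$ outside an initial ideal of $F^{\bot}$.
Such monomials are closed under taking divisors, and deleting one of the $k+1$
factors at random from a uniformly random monomial of degree $k+1$ gives a
uniformly random monomial of degree $k$. Put $j=\lceil d/2\rceil$. For
$j\leq k\leq d$ we have $\dim S_k\leq2^n\dim S_j$, and so
$h_F(k)\leq2^nh_F(j)$. Since $h_F$ is symmetric, $\cat(F)\leq2^nh_F(j)$. Now
apply (\ref{chain}) and Corollary \ref{all}.
\end{proof}

\begin{corollary}\label{waring}
Over any field $K$ of characteristic zero,
$$r_K(F)\leq c_n\deg F^{\bot}\qquad\text{and}\qquad
r_K(F)\leq c_n\,d\cdot br(F).$$
If $F=x_0G$ with $G\in K[x_1,\ldots,x_n]$, then also
$r(F)\geq\frac12\deg F^{\bot}$.
\end{corollary}

\begin{proof}
The upper bounds follow from (\ref{chain}) and the inequality $r_K(F)\leq dm$ of
Theorem \ref{main}. For the lower bound we use the argument of \cite{CCG}. Let
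$I\subset K[y_1,\ldots,y_n]$ be the annihilator of $G$. Then
$F^{\bot}=(y_0^2,I)$, so the ideal $F^{\bot}:y_0=(y_0,I)$ has colength
$\frac12\deg F^{\bot}$. Let $\Gamma$ be reduced and apolar to $F$, and let
$\Gamma'$ consist of its points with $y_0\neq0$. Then
$I_{\Gamma'}=I_\Gamma:y_0\subset(y_0,I)$, and $y_0$ is a nonzerodivisor modulo
$I_{\Gamma'}$. Hence
$\deg\Gamma'=\dim S/(I_{\Gamma'},y_0)\geq\frac12\deg F^{\bot}$.
\end{proof}

The rank itself therefore cannot be added to the list in Corollary \ref{all}. It
has the order of $\deg F^{\bot}$ for all the forms $x_0G$, and the order of
$\deg F^{\bot}/d$ for the monomials $(x_0\cdots x_n)^a$, by \cite{RS}.

The comparison of ranks holds for other embedded varieties as well. Let $L$ be a
very ample line bundle on $X$, and let $F$ be a nonzero functional on
$H^0(X,L)$. We write $sr(F)$ for the least length of a smoothable scheme
$\Gamma\subset X$ such that $F$ kills every section that vanishes on $\Gamma$.
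We write $\cat(F)$ for the largest rank of the pairings
$$H^0(X,H)\times H^0(X,L-H)\to K,\qquad(f,g)\mapsto F(fg),$$
as $H$ runs through the line bundles on $X$. As before, the border rank and the
cactus rank of $F$ lie between $\cat(F)$ and $sr(F)$.

\begin{theorem}
Let $K=\mathbb C$. There is a constant $c$ such that $sr(F)\leq c\cdot\cat(F)$
for every nonzero $F\in H^0(X,L)^*$, in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a product of projective spaces and $L$ is any ample line
bundle. Here $c$ depends only on $\dim X$.
\item[(b)] $X$ is any smooth projective variety and $L=dN$, with $N$ very ample
and $d\geq1$. Here $c$ depends only on $X$ and $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
General points always give $sr(F)\leq h^0(X,L)$. For a second bound, suppose
that $H$ is very ample and that
\begin{equation}\label{range}
(2n+2)H-L\quad\text{and}\quad L-(n+1)H-K_X\quad\text{are ample.}
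\end{equation}
Let $V\subset H^0(X,H)$ be a nonzero subspace of the kernel of the pairing, with
base ideal $\mathfrak b$. We use the global division theorem of \cite{EL}, see
\cite[Theorem 9.6.31]{La}: if $L-(n+1)H-K_X$ is ample, then every section of
$L\otimes\mathcal J(\mathfrak b^{n+1})$ lies in $V\cdot H^0(X,L-H)$. The
multiplier ideal $\mathcal J(\mathfrak b^{n+1})$ contains
$\overline{\mathfrak b^{n+1}}=\pi_*\OO_P(-(n+1)B)$. So $F$ kills every section
that vanishes on the divisor $D$ of Proposition \ref{curve}. By Proposition
\ref{smooth},
\begin{equation}\label{general}
sr(F)\leq(n+1)(4n+4)^{n-1}\delta(V).
\end{equation}

In case (a), let $(d_i)$ be the multidegree of $L$, and assume first that all
$d_i\geq n+1$. The bundle $H$ of multidegree $(\lfloor d_i/(n+1)\rfloor)$
satisfies (\ref{range}). Let $V$ be the whole kernel of the pairing. If
$V\neq0$, we conclude by (\ref{general}) and Proposition \ref{lech}. If $V=0$,
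then $h^0(L)\leq(2n+2)^nh^0(H)\leq(2n+2)^n\cat(F)$.

In general write $X=X'\times X''$ and $L=L'\boxtimes L''$, where $X'$ is the
product of the factors with $d_i\leq n$. The dimension of $H^0(X',L')^*$ is
bounded in terms of $n$, and this space has a basis of evaluations ${\rm ev}_j$
at distinct points $p_j$. Write $F=\sum{\rm ev}_j\otimes F_j$. Each nonzero
$F_j$ is a contraction of $F$ with a section of $L'$, so
$\cat(F_j)\leq\cat(F)$. Take the union of the schemes $\{p_j\}\times\Gamma_j$,
where $\Gamma_j\subset X''$ is given by the case already treated, or
$\Gamma_j=X''$ if $X''$ is a point.

In case (b), choose $a\geq0$ with $aN-K_X$ ample. Any bounded range of $d$ is
covered by general points, since $\cat(F)\geq1$. For large $d$, the bundle $H=kN$
with $k=\lfloor(d-a)/(n+1)\rfloor$ satisfies (\ref{range}). Fix a finite
morphism $\varphi:X\to\PP^n$ with $\varphi^*\OO(1)=N$. Let $W\subset S_k$ consist
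of the forms whose pullback lies in the kernel of the pairing. Its codimension
is at most $\cat(F)$. If $W=0$, then $\cat(F)\geq\binom{n+k}{n}$ while
$h^0(L)=O(k^n)$, and general points suffice. Otherwise take $V=\varphi^*W$. The
normalized blowup for $V$ maps to the one for $W$ with degree $\deg\varphi$, and
the bundles $H$ and $M$ on the first are pulled back from the second. Thus
$$\delta(V)=\deg\varphi\cdot\delta(W)\leq\deg\varphi\cdot(n+1)!\,\cat(F),$$
and (\ref{general}) completes the proof.
\end{proof}

The constant in Theorem \ref{main} must grow at least exponentially. A general
form has $br(F)\geq\binom{n+d}{n}/(n+1)$ by a count of parameters, while every
form has $\deg F^{\bot}\leq2\binom{n+1+\lfloor d/2\rfloor}{n+1}$. Letting $d$
tend to infinity shows that $c_n$ cannot be replaced by any number less than
$2^n$. We do not know whether $2^{O(n)}$ suffices. Nor do our bounds decide
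whether the rank is bounded by a polynomial in $d$ and $br(F)$ that is
independent of $n$.

\end{document}
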